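\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\title[Embedding with eigenfunctions]{Embedding with eigenfunctions under a lower Ricci curvature bound: optimal estimates and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Portegies proved that a closed manifold is embedded almost isometrically by its first $N$ Laplace eigenfunctions, with $N$ bounded in terms of the dimension, the Ricci curvature, the injectivity radius and the volume. We find the optimal order of the diffusion time and of $N$ in this theorem. We then decide whether the injectivity radius can be replaced by a lower bound on the volume of balls if only an embedding is required. This is possible for surfaces, and in all dimensions if the volume is almost Euclidean. In general it is impossible in every dimension $n\ge3$, even for nonnegative Ricci curvature and volume ratios arbitrarily close to $1/2$.
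\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eigenfunction maps}

Several methods of nonlinear dimension reduction \cite{BN,CL} use eigenfunctions of a Laplace operator as coordinates on a data set. Their continuous model is a closed, connected Riemannian manifold $M$ of dimension $n\geq 2$, with an orthonormal basis of eigenfunctions $-\Delta\phi_k=\lambda_k\phi_k$, $0=\lambda_0<\lambda_1\le\cdots$, and the maps
\[
F_N:=(\phi_1,\dots,\phi_N),\qquad
\F_{N,t}:=2\sqrt t\,(8\pi t)^{n/4}\big(e^{-\lambda_1t}\phi_1,\dots,e^{-\lambda_Nt}\phi_N\big).
\]
One of these is an embedding if and only if the other is. We call a map \emph{$\epsilon$-isometric} if its differential sends every unit vector to a vector of length between $1-\epsilon$ and $1+\epsilon$.

\subsection{What is known about the number of eigenfunctions?}

B\'erard, Besson and Gallot \cite{BBG} proved that $\F_{\infty,t}$ is an embedding which becomes isometric as $t\downarrow0$. Portegies \cite[Theorem 5.1]{P} made this uniform. If $\Ric\ge\kappa$, the injectivity radius is at least $\iota$, and $\Vol(M)\le V$, then $\F_{N,t}$ is an $\epsilon$-isometric embedding for $t<t_0(n,\kappa,\iota,\epsilon)$ and $N\ge N_E(n,\kappa,\iota,V,\epsilon,t)$. Independently, Bates \cite{B} bounded the number of eigenfunctions needed for an embedding in the same class, using the local charts of Jones, Maggioni and Schul \cite{JMS}. Both proofs pass through the harmonic radius, and neither identifies the size of the resulting bounds.

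\subsection{Is the injectivity radius needed?}

In the presence of a lower Ricci bound, the natural hypothesis is noncollapsing, that is, a lower bound on the volume of balls. Under this hypothesis Ambrosio, Honda, Portegies and Tewodrose \cite{AHPT} proved that the pulled-back metric is close to the original one in $L^p$ for $p<\infty$. Singular points of limit spaces rule out $p=\infty$; see Honda and Sire \cite{HS}. However, they do not rule out an embedding. Wang and Zhao \cite{WZ} and Honda and Peng \cite{HP} constructed diffeomorphisms, in general only bi-H\"older, for manifolds that are Gromov--Hausdorff close to a sphere or to another fixed smooth manifold. This leaves the following question.

\begin{quote}
\emph{Is $F_N$ an embedding for some $N$ that depends only on the dimension, a lower Ricci bound, an upper bound on the volume, and a lower bound on the volume of unit balls?}
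\end{quote}

\subsection{Summary of main results}

Put $\rho=\min(\iota,|\kappa|^{-1/2})$. In Theorem \ref{Th:Iso} we show that Portegies' theorem holds with
\[
t_0=c(n)\,\epsilon^2\rho^2,\qquad N_E=C(n)\,V\Big(\frac{\log(1/\epsilon)}{t}\Big)^{n/2}.
\]
By Theorem \ref{Th:Opt}, both expressions are optimal up to the dimensional constants. The optimal number of eigenfunctions in that theorem is therefore of order $V(\epsilon\rho)^{-n}\log^{n/2}(1/\epsilon)$.

We answer the question above in every dimension: \emph{the answer is yes for $n=2$ and no for all $n\ge3$.} Theorem \ref{Th:Vol} shows that $C\Vol(M)/\rho^n$ eigenfunctions embed $M$ if balls of radius $\rho$ have almost Euclidean volume and the Ricci curvature is almost nonnegative on that scale. For surfaces, any lower bounds on curvature and on the volume of balls suffice. In the opposite direction, Theorem \ref{Th:Counter} gives, for every $N$, a uniformly noncollapsed metric on $S^3$ with $\Ric\ge0$ whose first $N$ eigenfunctions have a common critical point and fail to separate two points. The volume ratio in these examples can be any number below $1/2$. We do not determine which ratios between $1/2$ and $1-\delta(n)$ force a uniform embedding, and the constants in Theorem \ref{Th:Vol} are not explicit.

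The counterexample uses the slowly varying cones of Colding and Naber \cite{CN}. Passing a solution from one angular mode to the next is an idea from the counterexamples to unique continuation of Pli\'s \cite{Pl} and Miller \cite{Mi}. Eigenvalue crossings on $S^2$, combined with small corrections of the metric, were recently used in \cite{OAI} to construct many harmonic functions of slow growth; we use no result from that paper. Our additional difficulty is that finitely many eigenfunctions of a closed manifold, with different eigenvalues, must satisfy exact conditions simultaneously. Lemmas \ref{le:Control} and \ref{le:Glue} deal with this.

Section \ref{se:Back} collects the results we quote. Section \ref{se:Heat} contains a heat kernel estimate that replaces the harmonic radius. We prove the embedding theorems in Section \ref{se:Emb} and construct the counterexample in Section \ref{se:Counter}. The appendix proves optimality.

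\section{Some background and notation}\label{se:Back}

The letters $c,C$ denote positive constants that may change from line to line, and $\omega_n$ is the volume of the Euclidean unit ball. We write $\mathcal M(n,\rho)$ for the closed, connected $n$-manifolds with $\Ric\ge-(n-1)\rho^{-2}$ and injectivity radius at least $\rho$.

Let $K(p,t;q)$ be the heat kernel. If $\Ric\ge-(n-1)$ and unit balls have volume at least $v$, then for $t\le1$ \cite{LY,JLZ}
\begin{equation}\label{eq:Gauss}
K(p,t;q)+\sqrt t\,|\nabla K(p,t;q)|\le C(n,v)\,t^{-n/2}e^{-d(p,q)^2/5t}.
\end{equation}
Taking the trace at time $1/\Lambda$ gives
\begin{equation}\label{eq:Count}
\#\{k:\lambda_k\le\Lambda\}\le C(n,v)\Vol(M)\Lambda^{n/2}\qquad(\Lambda\ge1).
\end{equation}

For a continuous function $m$ on $[0,\infty)$ supported in $[0,1]$, let $K^m$ be the kernel of $m(-\Delta)$. Along a pointed Gromov--Hausdorff convergent sequence with the above bounds, heat kernels converge locally uniformly \cite{D,AHT}. The same then holds for $K^m$, uniformly for $m$ in compact sets, and $K^m(p,q)\to0$ uniformly as $d(p,q)\to\infty$. To see this, approximate $e^\lambda m(\lambda)$ within $\epsilon$ by a polynomial in $e^{-\lambda}$. By Cauchy--Schwarz, $K^m$ differs from the corresponding combination of heat kernels by at most $\epsilon\sup_pK(p,1;p)$.

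We use the canonical Reifenberg theorem of Cheeger, Jiang and Naber \cite[Theorem 7.10]{CJN} in the form below. Its hypothesis that the maps are almost splitting follows from their uniform convergence by the standard estimates in \cite{CC96,ChN}.

\begin{Theorem}[\cite{CJN}]\label{Th:CJN}
Let $(M_i,p_i)$ be complete $d$-manifolds with $\Ric\ge-o(1)$ that converge to $(\R^d,0)$. If harmonic maps $B_4(p_i)\to\R^d$ converge uniformly to the identity, then for large $i$ they are smooth embeddings on $B_1(p_i)$.
\end{Theorem}

\section{A heat kernel estimate}\label{se:Heat}

In this section $M\in\mathcal M(n,1)$, and constants depend only on $n$.

\subsection{The Laplacian of the distance function}

Anderson and Cheeger \cite{AC} bounded the Laplacian of the distance to a far point from both sides. We deduce a sharp bound for a nearby point. The $L^2$ estimate for the Riccati equation used below is in the spirit of \cite{AC,DW}.

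\begin{Lemma}\label{le:Lap}
Let $d=d(p,\cdot)$. Where $0<d\le1/4$, we have $|\Delta d-(n-1)/d|\le C$. Consequently the volume density in normal coordinates $\xi$ at $p$ is $1+O(|\xi|)$ for $|\xi|\le1/4$.
\end{Lemma}

\begin{proof}
The upper bound is Laplacian comparison. For the lower bound, let $\gamma$ be a unit speed geodesic with $\gamma(0)=p$. For $0\le s\le1/4$, let $B(s)$ be the Hessian at $\gamma(s)$ of the distance to $\gamma(-1/4)$, written in a parallel frame normal to $\gamma$. The sum of the distances to $\gamma(-1/4)$ and $\gamma(1/2)$ is minimal along $\gamma$, so Laplacian comparison for both gives $|\tr B|\le C$. Integrating $\tr B'+|B|^2+\Ric(\gamma',\gamma')=0$ yields $\int_0^{1/4}|B|^2\le C$.

Fix $d\le1/4$ and solve $\Phi'=B\Phi$, $\Phi(d)=I$. The Jacobi tensor that vanishes at $0$ is $\Phi W$, where $W(s)=\int_0^s(\Phi^T\Phi)^{-1}$. Hence, at $\gamma(d)$,
\[
\Delta d=\tr B(d)+\tr W(d)^{-1}.
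\]
For $0\le s\le d$, the singular values $e^{x_j}$ of $\Phi(s)$ satisfy $|x_j|\le\int_0^d|B|\le C\sqrt d$ and $|\sum x_j|\le\int_0^d|\tr B|\le Cd$. Thus $\sum e^{-2x_j}\le n-1+Cd$, and
\[
\tr W(d)^{-1}\ge\frac{(n-1)^2}{\tr W(d)}\ge\frac{n-1}{d}-C.
\]
The last assertion follows because $\Delta d-(n-1)/d$ is the radial derivative of the logarithm of the density.
\end{proof}

\subsection{Comparison with a Gaussian}

Let $\chi$ be a cutoff equal to $1$ on $[0,1/8]$ and supported in $[0,1/4)$. Put $E(p,t;q):=\chi(d)(4\pi t)^{-n/2}e^{-d^2/4t}$, where $d=d(p,q)$.

\begin{Lemma}\label{le:Heat}
For $t\le1$ and every unit vector $X\in T_pM$,
\begin{gather}
\|\partial_XK(p,t;\cdot)-\partial_XE(p,t;\cdot)\|_{L^2}\le Ct^{-n/4},\label{eq:Param}\\
\big|\,4t(8\pi t)^{n/2}\|\partial_XK(p,t;\cdot)\|_{L^2}^2-1\big|\le C\sqrt t.\label{eq:Rate}
\end{gather}
\end{Lemma}

\begin{proof}
Up to cutoff terms, $Q:=(\partial_t-\Delta)E$ equals $\frac d{2t}(\Delta d-\frac{n-1}d)E$. By Lemma \ref{le:Lap}, $|Q|\le Ct^{-(n+1)/2}e^{-d^2/5t}$. The operator with kernel $Q(\cdot,s;\cdot)$ therefore has norm at most $Cs^{-1/2}$ on $L^2$, and at most $Cs^{-1/2-n/4}$ from $L^1$ to $L^2$. By (\ref{eq:Gauss}), $\partial_XK(p,s;\cdot)$ obeys the first of these bounds in $L^1$ and the second in $L^2$. Duhamel's formula
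\[
\partial_X(K-E)(p,t;q)=-\int_0^t\!\!\int_M\partial_XK(p,t-s;z)\,Q(z,s;q)\,dz\,ds
\]
then bounds the left side of (\ref{eq:Param}) by $Ct^{-n/4}\int_0^ts^{-1/2}(t-s)^{-1/2}ds$, which proves (\ref{eq:Param}).

In normal coordinates at $p$, we have $\partial_XE=\frac{\langle X,\xi\rangle}{2t}E$ up to cutoff terms. Since the volume density is $1+O(|\xi|)$, a Gaussian integral gives $4t(8\pi t)^{n/2}\|\partial_XE\|^2_{L^2}=1+O(\sqrt t)$. Now (\ref{eq:Rate}) follows from (\ref{eq:Param}).
\end{proof}

\section{Embedding with eigenfunctions}\label{se:Emb}

\subsection{Embedding under a volume bound}

\begin{Theorem}\label{Th:Vol}
Let $M$ be a closed, connected $n$-manifold and $\rho>0$. Then $F_N$ is an embedding for all $N\ge C\Vol(M)/\rho^n$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\Ric\ge-\delta\rho^{-2}$ and $\Vol B_\rho(p)\ge(1-\delta)\omega_n\rho^n$ for all $p$. Here $\delta>0$ and $C$ depend only on $n$.
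\item[(b)] $n=2$, $\Ric\ge-\rho^{-2}$ and $\Vol B_\rho(p)\ge v\pi\rho^2$ for all $p$. Here $v>0$ is arbitrary and $C$ depends only on $v$.
\end{enumerate}
\end{Theorem}

The order $\Vol(M)/\rho^n$ is attained by a flat torus with one long side \cite{B}. Part (a) is a scale-invariant relative of the results in \cite{WZ,HP}, which also rest on \cite{CJN}. In Step 1 of the proof we reduce to a local problem on a cone. Step 2 solves it for $\R^n$ by adding a variable that makes eigenfunctions harmonic. Step 3 treats flat two-dimensional cones in conformal coordinates.

\begin{proof}
\textbf{Step 1: Blow up.}
Take $\rho=1$. By (\ref{eq:Count}), it suffices to show that the eigenfunctions with eigenvalue below a uniform constant give an embedding. If they do not, there are manifolds $M_i$, with $\delta=1/i$ in case (a), for which the span $V_i$ of the eigenfunctions with eigenvalue at most $i$ fails in one of two ways. Either it does not separate two points $p_i\ne q_i$, or its differentials have a common kernel at $p_i$. In the second case put $q_i=p_i$.

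Pass to a subsequence and rescale by factors that tend to infinity slowly. Then $V_i$ contains the eigenfunctions with eigenvalue at most $1$, and $(M_i,p_i)$ converges to a cone $(Z,o)$. In case (a), $Z=\R^n$ by volume rigidity \cite{CC97}. In case (b), $Z$ is a tangent cone of an Alexandrov surface without boundary, so it has the metric $dr^2+\beta^2r^2d\theta^2$, $\theta\in\R/2\pi\mathbb Z$, with $0<\beta\le1$.

Fix a nonzero continuous $m\ge0$ supported in $[0,1]$. As a function of the distance to $o$, $K^m(\cdot,o)$ is a positive multiple of the Fourier transform of $m(|\xi|^2)$. It thus has a strict global maximum at $o$. Since $K^m_i(\cdot,p_i)\in V_i$ does not separate $p_i$ from $q_i$, we conclude that $d(p_i,q_i)\to0$. This persists under further rescalings that are slow enough.

\textbf{Step 2: Case (a).}
Choose $z^1,\dots,z^n\in\R^n$ so that the functions $K^m(\cdot,z^j)$ have independent gradients at $0$, and choose $z^j_i\to z^j$. The functions
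\[
U_i^j(p,y):=\sum_km(\lambda_k)\cosh(y\sqrt{\lambda_k})\,\phi_k(p)\phi_k(z_i^j)
\]
are harmonic on $M_i\times\R$ and even in $y$, and $U_i^j(\cdot,0)\in V_i$. They converge locally uniformly, and the limit of $(U_i^1,\dots,U_i^n,y)$ has invertible differential at the origin of $\R^{n+1}$. After a slow rescaling and an affine change of the $U_i^j$, these harmonic maps converge to the identity. By Theorem \ref{Th:CJN} they are embeddings on $B_1(p_i,0)$. Restricting to $y=0$ contradicts the choice of $p_i$ and $q_i$.

\textbf{Step 3: Case (b).}
Domains in $B_2(p_i)$ satisfy an isoperimetric inequality $L^2\ge c(v)A$, and this remains true after further rescaling. Fix an irrational $\gamma\in(0,1)$ with $\gamma<c(v)/2\pi$, and let $l=\lfloor1/\gamma\rfloor$.

Put $e(\theta)=(\cos\theta,\sin\theta)$ and $z=r^{1/\beta}e(\theta)$, a homeomorphism $Z\to\R^2$. Averaging $K^m(\cdot,(r_1,\theta'))e(\theta')$ over $\theta'$ gives a multiple of
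\[
U=e(\theta)\int_0^1m(\xi^2)J_{1/\beta}(\xi r)J_{1/\beta}(\xi r_1)\,\xi\,d\xi .
\]
For small $r_1$ we have $U=cz(1+O(r^2))$ with $c>0$, and $\Delta^kU=O(r^{1/\beta})$. Riemann sums give $U_i\in V_i\times V_i$ with $\Delta^kU_i\to\Delta^kU$ locally uniformly for $0\le k\le l+1$. The moment matrix $(K^{\lambda^{j+k}m}(o,o))_{1\le j,k\le l}$ is positive definite. Subtracting multiples of $K_i^{\lambda^jm}(\cdot,p_i)$ with coefficients $o(1)$, we may thus assume $\Delta^kU_i(p_i)=0$ for $1\le k\le l$. After a slow rescaling and normalization,
\[
U_i\to z,\qquad\Delta^kU_i\to0\quad(1\le k\le l+1)
\]
locally uniformly.

By Perelman's stability theorem \cite{Ka}, there are open discs $D_i$ with $B_1(p_i)\subset D_i\subset B_2(p_i)$. Let $w_i$ map $D_i$ conformally onto the unit disc, with $w_i(p_i)=0$, and let $\mu_i$ be the image of the area measure. For concentric Euclidean discs of radius $s$, the Riemannian area and boundary length satisfy $cA(s)\le L(s)^2\le2\pi sA'(s)$. Hence
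\begin{equation}\label{eq:Frost}
\mu_i(D(w,s))\le Cs^\gamma\qquad(|w|\le\tfrac12,\ s\le\tfrac14).
\end{equation}
Moreover, $L^2\le Cs^\gamma$ for some radius in $(s,2s)$. By noncollapsing, a region with small area and a short boundary curve has small diameter, so the maps $w_i^{-1}$ are equicontinuous. The harmonic maps $w_i$ are uniformly Lipschitz on $B_{1/2}(p_i)$ by the Cheng--Yau estimate. A subsequence of $U_i\circ w_i^{-1}$ therefore converges near $0$ to an injective map $h$. It is harmonic by (\ref{eq:Frost}), and $dh(0)$ is invertible by Lewy's theorem \cite{L}.

Let $u_0=U_i\circ w_i^{-1}-h$ and $u_k=(\Delta^kU_i)\circ w_i^{-1}$ for $k\geq1$. These tend to zero uniformly, and $\Delta_{\R^2}u_k=u_{k+1}\mu_i$. Suppose that $|u_{k+1}(w)|\le o(1)|w|^a$ on a disc about $0$, with $a\geq0$ and $a+\gamma\ne1$. Then on a smaller disc
\[
|u_k(w)-u_k(0)|\le o(1)|w|^{\min(a+\gamma,1)}.
\]
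Indeed, up to a small harmonic function this difference is $\frac1{2\pi}\int\log\frac{|w-\xi|}{|\xi|}u_{k+1}\,d\mu_i(\xi)$. By (\ref{eq:Frost}), the region $|\xi|\le2|w|$ contributes $o(1)|w|^{a+\gamma}$, and each annulus $|\xi|\sim s\ge2|w|$ contributes $o(1)|w|s^{a+\gamma-1}$.

Start with $k=l$ and $a=0$, and use $u_k(0)=0$ for $1\le k\le l$. After $l+1$ steps we obtain $|u_0(w)-u_0(0)|\le o(1)|w|$. Thus $|U_i(q)-U_i(p_i)|\ge c|w_i(q)|$ on a ball of fixed radius about $p_i$. This excludes both kinds of failure.
\end{proof}

\subsection{Almost isometric embedding}

\begin{Theorem}\label{Th:Iso}
There are $c,C>0$, depending only on $n$, such that for $M\in\mathcal M(n,\rho)$ and $0<\epsilon\le1/2$ the map $\F_{N,t}$ is an $\epsilon$-isometric embedding whenever
\[
0<t\le c\,\epsilon^2\rho^2,\qquad N\ge C\Vol(M)\Big(\frac{\log(1/\epsilon)}t\Big)^{n/2}.
\]
\end{Theorem}

\begin{proof}
Take $\rho=1$ and a unit vector $X$. By Parseval's identity and (\ref{eq:Rate}), $|d\F_{\infty,t}(X)|^2=1+O(\sqrt t)$. The eigenvalues above $\Lambda$ contribute
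\[
4t(8\pi t)^{n/2}\sum_{\lambda_k>\Lambda}e^{-2\lambda_kt}(X\phi_k)^2\le Ce^{-\Lambda t}\,t^{(n+2)/2}\|\partial_XK(p,t/2;\cdot)\|^2_{L^2}\le Ce^{-\Lambda t}.
\]
Take $\Lambda=t^{-1}\log(2C/\epsilon)$. By (\ref{eq:Count}), all eigenvalues up to $\Lambda$ occur among the first $N$, so $\F_{N,t}$ is $\epsilon$-isometric. By Lemma \ref{le:Lap}, Theorem \ref{Th:Vol}(a) applies at a radius depending only on $n$. Hence the map is an embedding.
\end{proof}

\section{Noncollapsing does not suffice}\label{se:Counter}

\begin{Theorem}\label{Th:Counter}
Let $n\ge3$ and $0<v<1/2$. There are $\rho,V>0$ such that for every $N$ there is a closed, connected $n$-manifold with
\[
\Ric\ge0,\qquad\Vol(M)\le V,\qquad\Vol B_\rho(p)\ge v\,\omega_n\rho^n\quad\text{for all }p,
\]
on which $F_N$ is neither injective nor an immersion, for any choice of eigenbasis. For $n=3$ the manifold is $S^3$, and $\phi_1,\dots,\phi_N$ have a common critical point.
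\end{Theorem}

We work with metrics on $S^3$ that have one conical point. By changing the cross-section of the cone at smaller and smaller scales, we raise the order of vanishing of one eigenfunction at that point. Meanwhile we keep the order of the eigenfunctions already treated high. When all $N$ have been treated, we smooth the conical point.

\subsection{Warped metrics}

We consider metrics
\[
g=f(\tau)^2(d\tau^2+h_\tau)\qquad\text{on }\R\times S^2,
\]
where every $h_\tau$ has the standard area form. Put $\sigma=f'/f$ and $T=\frac12h_\tau^{-1}h_\tau'$, which is trace-free. Then $f^2\Delta=\partial_\tau^2+\sigma\partial_\tau+\Delta_{h_\tau}$. With $dr=f\,d\tau$, the spheres have shape operator $(\sigma I+T)/f$. The Riccati, Codazzi and Gauss equations give, in an orthonormal frame (compare \cite[Lemma 2.1]{CN}),
\begin{equation}\label{eq:Ric}
f^2\Ric=\begin{pmatrix}-2\sigma'-|T|^2&\dv T\\ \dv T&(\sec_{h_\tau}-\sigma^2-\sigma')I-T'-\sigma T\end{pmatrix}.
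\end{equation}

The Laplacian preserves the functions of $\tau$, and also the functions with mean zero on every sphere. Until the final proof we consider only the latter, and $\lambda_k,\phi_k$ $(k\ge1)$ refer to the Friedrichs Laplacian on this subspace. The Poincar\'e inequality on each sphere gives
\begin{equation}\label{eq:Hardy}
\int f^{-2}u^2\,d\!\Vol\le C\int|\nabla u|^2\,d\!\Vol .
\end{equation}

The metric has \emph{tip} $(h,\sigma)$ if $h_\tau=h$ and $\sigma$ is a positive constant near $\tau=-\infty$. There it is the cone $dr^2+\sigma^2r^2h$, with $r=f/\sigma$. For a positive eigenvalue $\mu$ of $-\Delta_h$ with eigenspace $E_\mu$, put $\nu_\mu=(\frac14+\mu/\sigma^2)^{1/2}$ and $\alpha_\mu=\nu_\mu-\frac12$. Near the tip, a finite energy solution of $\Delta\phi+\lambda\phi=0$ has the expansion
\begin{equation}\label{eq:Exp}
\phi=\sum_\mu r^{\alpha_\mu}j_{\nu_\mu}(\lambda r^2)A_\mu(\phi),\qquad A_\mu(\phi)\in E_\mu,
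\end{equation}
where $j_\nu(x^2)=\Gamma(\nu+1)(x/2)^{-\nu}J_\nu(x)$. For $\nu>0$ we have $\frac12\le j_\nu\le1$ and $|j_\nu'|\le1$ on $[0,1]$. An eigenfunction has a nonzero coefficient by unique continuation, and we call the first one its \emph{leading coefficient}. We call $\phi$ \emph{$\Lambda$-flat} if $A_\mu(\phi)=0$ for all $\mu\le\Lambda$.

A tip is \emph{good} if $h$ is real analytic, $\sec_h>\sigma^2$, and $1$ and the numbers $\nu_\mu$, for distinct $\mu$, are linearly independent over $\mathbb Q$. For given $h$ the last condition excludes only countably many $\sigma$, because the analytic functions $y\mapsto(\frac14+\mu y)^{1/2}$ have distinct branch points.

Write $(\xi\odot\eta)_0$ for the trace-free symmetric product of covectors on a surface. Its norm is a fixed multiple of $|\xi||\eta|$. Therefore
\begin{equation}\label{eq:Prod}
(dA\odot dB)_0\not\equiv0\quad\text{for nonconstant real analytic functions }A,B\text{ on }S^2.
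\end{equation}

\subsection{Admissible metrics}

Fix $\underline\sigma>0$ and $\beta$ with $v<\underline\sigma^2<\beta<1/2$. Let $g_*$ have round cross-sections and a nonincreasing $\sigma$, with $\sigma=\underline\sigma$ for $\tau\le-1$, $\sigma(0)>0$, $\sigma'<0$ on $[0,1]$, and $\sigma=-1$ for $\tau\ge2$. It has $\Ric\geq0$ and closes up smoothly at $\tau=+\infty$. On the complete cone modelling its tip, every ball has volume ratio at least $\underline\sigma^2$, by the Bishop--Gromov inequality. We can therefore fix $\rho$ and $V$ so that $g_*$ satisfies (iii) below. Only now do we fix $N$.

A warped metric with a tip is \emph{admissible} if
\begin{enumerate}
\item[(i)] $\Ric\ge0$, and $\Ric>0$ for $0\le\tau\le1$;
\item[(ii)] $|T|<\sigma$ for $\tau\le0$, while $h_\tau$ is round and $\sigma=-1$ for $\tau\ge2$;
\item[(iii)] the volume is less than $V$, and $\inf_p\Vol B_\rho(p)>v\omega_3\rho^3$;
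\item[(iv)] $\lambda_1<\dots<\lambda_{N+1}$.
\end{enumerate}

Suppose that $g$ satisfies (i)--(iii) and has a good tip. Let $a$ range over a finite-dimensional space of smooth fields of trace-free symmetric endomorphisms of $TS^2$, compactly supported in the conical region. Choose $\omega(\tau)\ge0$ that vanishes near $-\infty$ and for $\tau\ge1$, with $\omega'\ge0$ for $\tau\le0$ and $\omega'>0$ on the supports of these fields. Define the \emph{variation} $g_a$ by replacing $h$ with $h(e^a\cdot,\cdot)$ and $\sigma$ with $\sigma-|a|^{3/2}\omega$, keeping $f$ unchanged near the tip.

For small $a$, the metric $g_a$ again satisfies (i)--(iii). Indeed, on the supports, the first entry of (\ref{eq:Ric}) is at least $c|a|^{3/2}$, the mixed entries are $O(|a|)$, and the last block is uniformly positive. Elsewhere in $\tau\le0$, the change in $\sigma$ adds a nonnegative matrix to (\ref{eq:Ric}), since $|T|<\sigma$. The remaining conditions are open. The term $|a|^{3/2}\omega$ does not affect derivatives at $a=0$.

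Condition (iv) can be achieved by finitely many variations, as in \cite{U}. If $u,w$ are orthonormal eigenfunctions with the same eigenvalue, the off-diagonal entry of the first variation of that eigenvalue is $-\int f^{-2}\langle a,du\odot dw\rangle$. Here and below $d$ is the differential along $S^2$. By (\ref{eq:Exp}), unique continuation and (\ref{eq:Prod}), this entry is nonzero for some $a$, so the eigenvalue splits.

\subsection{A path of eigenfunctions}

The bound $1/2$ enters only in the next lemma.

\begin{Lemma}\label{le:Path}
For every $L\geq1$ there is a smooth path $(h_s,\psi_s)$, $0\le s\le1$, with the following properties. Each $h_s$ is a real analytic metric on $S^2$ with the standard area form and $\sec_{h_s}\ge\beta$, and $\psi_s$ is a normalized nonconstant eigenfunction of $h_s$. The metrics $h_0$ and $h_1$ are round, $\psi_0$ has degree $1$, and $\psi_1$ has degree $L$.
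\end{Lemma}

\begin{proof}
The unit sphere in each space of spherical harmonics of positive degree is connected. So it suffices to join some harmonic of degree $l$ to one of degree $l+1$, and to concatenate paths that are stationary near their ends. For an integer $m\geq1$ put
\[
p(x)=\beta(1-x^2)+(1-\beta)\frac{1-x^{2m}}m,\qquad p_s=(1-s)(1-x^2)+sp .
\]
The quotient $p_s/(1-x^2)$ is a polynomial, positive on $[-1,1]$ and equal to $1$ at $\pm1$. Hence $dx^2/p_s+p_s\,d\theta^2$ is an analytic metric on $S^2$, with area form $dx\,d\theta$ and curvature $-p_s''/2\ge\beta$.

Let $\mu^+(s)$ be the lowest eigenvalue on functions $u(x)\cos l\theta$, and $\mu^0(s)$ the $(l+1)$-st positive eigenvalue on functions of $x$. Each is simple in its symmetry class, so it has a smooth branch of eigenfunctions. We have $\mu^+(0)=l(l+1)<(l+1)(l+2)=\mu^0(0)$.

Since $p\le\beta(1-x^2)+1/m$, testing with polynomials gives $\mu^0(1)\le\beta(l+1)(l+2)+O(1/m)$. Put $\kappa=(1+1/(m\beta))^{-1/2}$. For $u(\pm1)=0$, expanding $\int p\,(u'+\kappa lxu/p)^2\ge0$ gives
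\[
\int pu'^2+\frac{l^2u^2}p\ \ge\int\Big(\kappa l+l^2\,\frac{1-\kappa^2x^2}p\Big)u^2\ \ge\Big(\kappa l+\frac{\kappa^2l^2}\beta\Big)\int u^2 .
\]
As $m\to\infty$, the last constant tends to $\beta\frac l\beta(\frac l\beta+1)$. This exceeds $\beta(l+1)(l+2)$, because $l/\beta>2l\ge l+1$. So for large $m$ the two branches meet at some $s$. Follow the first branch to that value, rotate within the eigenspace, and return to $s=0$ along the second.
\end{proof}

\subsection{Necks}

A \emph{neck} from $(h,\sigma)$ to $(\tilde h,\tilde\sigma)$ is a warped metric with $\Ric\ge0$ and $|T|$ less than the slope $f'/f$, which is conical with data $(h,\sigma)$ for $\tau\ge1$ and with data $(\tilde h,\tilde\sigma)$ for $\tau\le0$. We normalize it so that the radial coordinate of the outer cone is $r=1$ at $\tau=1$. Let $\Sigma=\{\tau=0\}$, and let $\chi$ be a cutoff with $\chi=0$ for $\tau\le1$ and $\chi=1$ for $r\ge2$.

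For $A\in E_\mu(h)$, there is by (\ref{eq:Hardy}) a unique harmonic function $H(A)$ such that $H(A)-\chi r^{\alpha_\mu}A$ has finite energy. We extend $H$ linearly.

\begin{Lemma}\label{le:Runge}
Let $P$ be the projection onto finitely many eigenspaces of $\tilde h$ with positive eigenvalues. For large $\Lambda$, the map $A\mapsto P(H(A)|_\Sigma)$ sends $\bigoplus_{\mu\le\Lambda}E_\mu(h)$ onto the range of $P$.
\end{Lemma}

\begin{proof}
Let $y$ in the range of $P$ be orthogonal to all $H(A)|_\Sigma$. Let $w$ be the finite energy solution of $-\Delta w=y\,\delta_\Sigma$. For $\tau\ge1$ we have $w=\sum r^{-1-\alpha_\mu}D_\mu$, and Green's formula shows that $\langle y,H(A)|_\Sigma\rangle$ is a nonzero multiple of $\langle A,D_\mu\rangle$ for $A\in E_\mu$. Hence $w=0$ for $\tau\ge1$, and by unique continuation for $\tau\geq0$. Since $w$ has finite energy, it then vanishes for $\tau<0$ too. Thus $y=0$.
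\end{proof}

\begin{Lemma}\label{le:Necks}
Let $L\ge1$, and let $\sigma_*\in(\underline\sigma,\sqrt\beta)$ be good for the round metric. There are good tips $(h_i,\sigma_i)$ and eigenfunctions $\psi_i$ of $h_i$, $0\le i\le m$, as follows.
\begin{itemize}
\item $h_0$ and $h_m$ are round, $\underline\sigma<\sigma_0<\sigma_m=\sigma_*$, and $\psi_0,\psi_m$ have degrees $1$ and $L$.
\item For each $i\ge1$ there is a smooth family of necks $B_b$ from $(h_{i-1},\sigma_{i-1})$ to $(h_i,\sigma_i)$, defined for $b$ near a point $b_*$ of a Euclidean space, such that
\[
b\mapsto P_i\big(H_b(\psi_{i-1})|_\Sigma\big)-c_i\psi_i
\]
vanishes at $b_*$ and has invertible differential there. Here $c_i>0$, and $P_i$ is the spectral projection of $h_i$ for an interval $(0,\Lambda)$ that contains the eigenvalue of $\psi_i$.
\end{itemize}
\end{Lemma}

\begin{proof}
Take the path from Lemma \ref{le:Path}, and write $h_s=h_0(e^{S_s}\cdot,\cdot)$ with $S_s$ symmetric and trace-free. Let $\zeta,\eta$ be smooth nondecreasing functions from $0$ to $1$, with $\zeta'>0$ exactly on $(0,1)$ and $\eta'$ supported in $[\frac13,\frac23]$. Consider the warped metrics given by
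\[
S(\tau)=\eta S_s+(1-\eta)S_{\tilde s}+\eta'\sum_jb_jQ_j,\qquad \sigma(\tau)=\zeta\sigma+(1-\zeta)\tilde\sigma,
\]
where the trace-free symmetric $Q_j$ will be chosen below. The definition of $H$ makes sense for these metrics, and $H(\psi_s)$ depends smoothly on all parameters. Indeed, after multiplying by $f^{1/2}$, its finite energy part solves a coercive equation in $H^1(\R\times S^2)$ whose coefficients and source depend smoothly on them.

Fix $s_0$. Choose $\Lambda$ above the eigenvalue of $\psi_{s_0}$ and outside the spectrum of $h_{s_0}$. For $s$ near $s_0$, the projection $P_s$ for $(0,\Lambda)$ is smooth in $s$, and $P_{s_0}$ is injective on its range. With $\alpha$ the exponent of $\psi_s$ on the outer cone, set
\[
\Theta:=P_{s_0}P_{\tilde s}\big(H(\psi_s)|_\Sigma-e^{-\sigma\alpha}\psi_{\tilde s}\big).
\]
It vanishes when $b=0$, $\tilde s=s$ and $\tilde\sigma=\sigma$.

Differentiate in $b$ at such a point, with $s=s_0$ and $\sigma=\sigma_*$. The variation of the cross-section is $\eta'(\tau)\dot h$, and any trace-free $\dot h$ arises from a suitable $Q$. Separate variables. The Green function of $-\partial_\tau^2-\sigma\partial_\tau+\mu$ is positive, so the component of $\dot\Theta$ along $Y\in E_\mu$ is
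\[
c_\mu\int_{S^2}\langle\dot h,d\psi_{s_0}\odot dY\rangle,\qquad c_\mu\ne0 .
\]
By (\ref{eq:Prod}), the map $\dot h\mapsto\dot\Theta$ is onto the range of $P_{s_0}$. Choose the $Q_j$ so that $\partial_b\Theta$ is invertible. For $s,\tilde s$ near $s_0$ and $\sigma,\tilde\sigma$ near $\sigma_*$, the implicit function theorem gives a nondegenerate zero $b_*=O(|s-\tilde s|+|\sigma-\tilde\sigma|)$. Finitely many such neighborhoods cover $[0,1]$.

For large $m$, take the points $s=i/m$ of the path. Starting from $\sigma_m=\sigma_*$, choose good slopes with $m^{-3/2}\le\sigma_i-\sigma_{i-1}\le2m^{-3/2}$. All of them lie within $2m^{-1/2}$ of $\sigma_*$, and $b_*=O(1/m)$. On $[\frac13,\frac23]$, the tensors $T,T',\dv T$ are $O(1/m)$, while $-\sigma'\ge cm^{-3/2}$ and $\sec_{h_\tau}-\sigma^2\ge c$. By (\ref{eq:Ric}), $\Ric>0$ there, also for $b$ near $b_*$. Elsewhere $T=0$ and $\sigma'\le0$, so $\Ric\ge0$.
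\end{proof}

\subsection{Independent control of the eigenfunctions}

Two eigenfunctions can agree to leading order at the tip. Nevertheless their coefficients can be moved independently, because their eigenvalues differ.

\begin{Lemma}\label{le:Control}
Let $g$ be admissible with a good tip. For $k\le N$, let $I_k$ be a finite set of positive eigenvalues of $h$ with $A_\mu(\phi_k)=0$ for $\mu\in I_k$. There is a space of variations for which
\[
a\mapsto\big(A_\mu(\phi_k^a)\big)_{k\le N,\ \mu\in I_k}
\]
has an invertible differential at $0$. Here $\phi_k^a$ are the normalized eigenfunctions of $g_a$, chosen continuously in $a$.
\end{Lemma}

\begin{proof}
It suffices to prove that the differential is onto when all variations are allowed. If it is not, there are $B_{k,\mu}\in E_\mu$, $\mu\in I_k$, not all zero, with
\begin{equation}\label{eq:Coker}
\sum_k\sum_{\mu\in I_k}\nu_\mu\langle\dot A_\mu(\phi_k),B_{k,\mu}\rangle=0
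\end{equation}
for every variation. Near the tip, define the singular solutions
\[
v_k=\sum_{\mu\in I_k}r^{-1/2-\nu_\mu}j_{-\nu_\mu}(\lambda_kr^2)B_{k,\mu}.
\]
They are orthogonal to $\phi_k$ on each sphere. If $\zeta(r)$ is a cutoff equal to $1$ near the tip, then $(\Delta+\lambda_k)(\zeta v_k)$ is supported away from the tip and orthogonal to $\phi_k$. By the Fredholm alternative there is $w_k$, equal to $\zeta v_k$ plus a function of finite energy, with $(\Delta+\lambda_k)w_k=0$ away from the tip and $\int w_k\phi_k=0$.

Multiply $(\Delta+\lambda_k)\dot\phi_k+\dot\lambda_k\phi_k+\dot\Delta\phi_k=0$ by $w_k$, and integrate outside a shrinking neighborhood of the tip. In the limit, only the Wronskian of $v_k$ and $\dot\phi_k$ survives on the boundary. We obtain
\[
\int f^{-2}\langle a,d\phi_k\odot dw_k\rangle=2\sigma^2\sum_{\mu\in I_k}\nu_\mu\langle\dot A_\mu(\phi_k),B_{k,\mu}\rangle .
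\]
Thus (\ref{eq:Coker}) implies $\sum_k(d\phi_k\odot dw_k)_0=0$ in the conical region.

Expand this identity as $r\to0$. By (\ref{eq:Exp}), the exponents are $-1+\nu_\mu\pm\nu_{\mu'}+2q$ with integers $q\ge0$. Since the tip is good, for $\mu\ne\mu'$ the exponent $-1+\nu_\mu-\nu_{\mu'}+2q$ determines $\mu$, $\mu'$, $q$ and the sign. Setting $B_{k,\mu'}=0$ for $\mu'\notin I_k$, we find
\[
\gamma_q\sum_k\lambda_k^q\,\big(dA_\mu(\phi_k)\odot dB_{k,\mu'}\big)_0=0\qquad(q\ge0,\ \mu\ne\mu').
\]
Here $\gamma_q$ is the $q$-th Taylor coefficient of $j_\nu j_{-\nu'}$, with $\nu=\nu_\mu$ and $\nu'=\nu_{\mu'}$. The product formula for Bessel functions \cite[\S5.41]{W} gives
\[
\gamma_q=\frac{(-1/4)^q\,\Gamma(\nu+1)\Gamma(1-\nu')\,\Gamma(\nu-\nu'+2q+1)}{q!\,\Gamma(\nu+q+1)\Gamma(q+1-\nu')\,\Gamma(\nu-\nu'+q+1)}\ne0,
\]
as none of $\nu,\nu',\nu-\nu'$ is an integer. The $\lambda_k$ are distinct, so by Vandermonde's determinant each term $(dA_\mu(\phi_k)\odot dB_{k,\mu'})_0$ vanishes.

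Now choose $k,\mu'$ with $B_{k,\mu'}\ne0$, and $\mu$ with $A_\mu(\phi_k)\ne0$. Then $\mu'\in I_k$ and $\mu\notin I_k$, so $\mu\ne\mu'$. This contradicts (\ref{eq:Prod}).
\end{proof}

\subsection{Gluing}

Let $g$ have tip $(h,\sigma)$, and let $B$ be a neck from $(h,\sigma)$. We write $g\#_\delta B$ for the warped metric obtained by replacing $\{r\le\delta\}$ with the part $\{\tau\le1\}$ of $B$, scaled by $\delta$. The inserted part has diameter $O(\delta)$ and volume $O(\delta^3)$, so (i)--(iii) persist for small $\delta$.

As $\delta\to0$, each eigenvalue converges to that of $g$, and simple eigenfunctions converge smoothly away from the tip. Indeed, test functions supported away from the tip bound the eigenvalues from above. By (\ref{eq:Hardy}), a function of bounded energy has squared $L^2$ norm $O(\epsilon^2)$ on $\{f\le\epsilon\}$, which gives the compactness needed for the lower bound. The convergence is uniform over compact families of $g$ and $B$. In particular (iv) persists.

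\begin{Lemma}\label{le:Glue}
Let $g$ be admissible with a good tip $(h,\sigma)$, and let $B$ be a neck from $(h,\sigma)$. Let $\ell$ be a continuous linear map from $C^0(\Sigma)$ to $\R^q$ such that $A\mapsto\ell(H(A)|_\Sigma)$ sends $\bigoplus_{\mu\le\Lambda}E_\mu$ onto $\R^q$. If $\phi_1,\dots,\phi_j$ are $\Lambda$-flat, where $j\le N$, then there is an admissible metric $g_a\#_\delta B$ whose eigenfunctions satisfy
\[
\ell(\phi_k|_\Sigma)=0\qquad(k\le j).
\]
Suppose moreover that $j<N$, that $B$ is the $i$-th neck $B_{b_*}$ of Lemma \ref{le:Necks}, and that the leading coefficient of $\phi_{j+1}$ is a multiple of $\psi_{i-1}$. Then, after replacing $B$ by a nearby $B_b$, we can also arrange that the new $\phi_{j+1}$ has leading coefficient a multiple of $\psi_i$.
\end{Lemma}

\begin{proof}
We prove the second statement. For the first, omit $b$ and $\phi_{j+1}$. Let $\mu_*$ be the eigenvalue of $\psi_{i-1}$, and multiply $\phi_{j+1}$ and its perturbations by a fixed constant so that $A_{\mu_*}(\phi_{j+1})=\psi_{i-1}$. Apply Lemma \ref{le:Control} with $I_k=\{\mu\le\Lambda\}$ for $k\le j$, $I_{j+1}=\{\mu<\mu_*\}$, and the other $I_k$ empty. Let $(a,b)$ range over a small closed ball about $(0,b_*)$.

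\textbf{Step 1: Expand the eigenfunctions on the neck.}
Let $\phi$ be one of the first $j+1$ eigenfunctions of $g_a\#_\delta B_b$, with eigenvalue $\lambda$, and let $\phi^a$ be its limit as $\delta\to0$. Fix $r_0$ so small that $g_a$ is conical for $r\le r_0$ and $\lambda r_0^2\le1$. By (\ref{eq:Hardy}), we may also assume that $-\Delta-\lambda$ is uniformly coercive inside the sphere $r=r_0$.

Let $\phi^+$ be the finite energy solution of $\Delta\phi^++\lambda\phi^+=0$ on the exact cone that agrees with $\phi$ at $r=r_0$. Its coefficients $A^+_\mu$ in (\ref{eq:Exp}) tend to $A_\mu(\phi^a)$ as $\delta\to0$. Let $\alpha_+$ be the least exponent $\alpha_\mu$ with $\mu>\Lambda$. The uniform bounds on $j_\nu$ give
\[
\phi^+(\delta r,\cdot)=\sum_{\mu\le\Lambda}\delta^{\alpha_\mu}r^{\alpha_\mu}j_{\nu_\mu}(\lambda\delta^2r^2)A_\mu^++O(\delta^{\alpha_+})\quad\text{in }H^1(\{1\le r\le2\}).
\]

Rescale by $1/\delta$. Inside the sphere $r=r_0/\delta$ of $B_b$ we have $\phi=\chi\phi^++z$, where $z$ has zero boundary values and
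\[
(\Delta+\lambda\delta^2)z=-2\langle\nabla\chi,\nabla\phi^+\rangle-\phi^+\Delta\chi .
\]
By coercivity and interior estimates, the linear map that sends $\phi^+|_{\{1\le r\le2\}}$ to $z|_\Sigma=\phi|_\Sigma$ is bounded from $H^1$ to $C^0$, uniformly in $\delta$. Applied to $r^{\alpha_\mu}j_{\nu_\mu}(\lambda\delta^2r^2)A$, it converges to $H_b(A)|_\Sigma$, since any weak limit of the corresponding $z$ solves the problem defining $H_b(A)$. Therefore
\begin{equation}\label{eq:Match}
\ell(\phi|_\Sigma)=\sum_{\mu\le\Lambda}\delta^{\alpha_\mu}L_\delta A_\mu^++e_\delta,\qquad|e_\delta|\le C\delta^{\alpha_+},
\end{equation}
where the linear maps $L_\delta$ converge to $A\mapsto\ell(H_b(A)|_\Sigma)$. All terms are continuous in $(a,b)$, and all estimates and limits are uniform.

\textbf{Step 2: Solve the matching equations.}
For small $\delta$ and $b$ near $b_*$, the map $L_\delta$ has the uniformly bounded right inverse $R_\delta=L_\delta^*(L_\delta L_\delta^*)^{-1}$. For each of $\phi_1,\dots,\phi_j$ we impose
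\[
A_\mu^++\delta^{-\alpha_\mu}(R_\delta e_\delta)_\mu=0\qquad(\mu\le\Lambda).
\]
By (\ref{eq:Match}), this implies $\ell(\phi_k|_\Sigma)=0$. For $\phi_{j+1}$, use (\ref{eq:Match}) with $(P_i,\mu_*)$ in place of $(\ell,\Lambda)$, and impose
\[
A_\mu^+=0\quad(\mu<\mu_*),\qquad L_\delta A^+_{\mu_*}+\delta^{-\alpha_{\mu_*}}e_\delta-c_i\psi_i=0 .
\]
These equations imply that $P_i(\phi_{j+1}|_\Sigma)$ is a nonzero multiple of $\psi_i$. By (\ref{eq:Exp}) at the new tip, so is the leading coefficient of $\phi_{j+1}$.

As $\delta\to0$, the left sides of all these equations converge uniformly to
\[
(a,b)\mapsto\Big(\big(A_\mu(\phi_k^a)\big)_{k,\,\mu\in I_k},\ P_i\big(H_b(A_{\mu_*}(\phi^a_{j+1}))|_\Sigma\big)-c_i\psi_i\Big).
\]
This continuous map vanishes at $(0,b_*)$. Its differential there is block triangular, and it is invertible by Lemmas \ref{le:Control} and \ref{le:Necks}. So the map has degree $\pm1$ on a small ball, and the equations have a solution in that ball for small $\delta$.
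\end{proof}

\subsection{Proof of Theorem \ref{Th:Counter}}

\textbf{Step 1: Make the eigenfunctions flat.}
We prove the following by induction on $j\le N$.

\emph{For every $\Lambda$, and every $\sigma_*\in(\underline\sigma,\sqrt\beta)$ that is good for the round metric, there is an admissible metric with a round tip of slope $\sigma_*$ on which $\phi_1,\dots,\phi_j$ are $\Lambda$-flat.}

For $j=0$, glue into $g_*$ a small neck with round cross-sections and monotone slope, and achieve (iv) by variations.

Assume the claim for some $j<N$. Choose $L$ with $L(L+1)>\Lambda$, and take the necks of Lemma \ref{le:Necks}. Put $\Lambda_m=\Lambda$. Working backwards, let $\Lambda_{i-1}$ be the number given by Lemma \ref{le:Runge} for the $i$-th neck $B_{b_*}$ and the projection $\ell_i$ onto the positive eigenvalues of $h_i$ up to $\Lambda_i$. By the induction hypothesis, there is an admissible metric with tip $(h_0,\sigma_0)$ on which $\phi_1,\dots,\phi_j$ are $\Lambda_0$-flat.

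We may assume that the degree one coefficient $A_2(\phi_{j+1})$ is nonzero. Otherwise apply Lemma \ref{le:Control} with $I_{j+1}=\{2\}$ and $I_k=\{\mu\le\Lambda_0\}$ for $k\le j$. By degree theory the map in that lemma covers a neighborhood of $0$, so a variation makes this coefficient nonzero and preserves the flatness of $\phi_1,\dots,\phi_j$. After a rotation of $S^2$, the coefficient is a multiple of $\psi_0$.

Now apply Lemma \ref{le:Glue} with $\ell=\ell_i$ for $i=1,\dots,m$ in turn. After the $i$-th application, $\phi_1,\dots,\phi_j$ are $\Lambda_i$-flat, and the leading coefficient of $\phi_{j+1}$ is a multiple of $\psi_i$. At the end $\phi_1,\dots,\phi_{j+1}$ are $\Lambda$-flat, which completes the induction.

\textbf{Step 2: Smooth the tip.}
Take the metric from Step 1 with $j=N$ and $\Lambda=6$. Let $B$ be a neck with round cross-sections and monotone slope from $\sigma_*$ to $1$, so that its inner end is a Euclidean ball. Fix $x,y\in\Sigma=S^2$ with $x\ne\pm y$, and let $\ell(u)$ consist of the degree one part of $u$ and the number $u(x)-u(y)$. For a spherical harmonic $A$, the function $H(A)|_\Sigma$ is a positive multiple of $A$. The harmonics of degrees one and two thus give the surjectivity required in Lemma \ref{le:Glue}.

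We obtain a smooth metric on $S^3$ satisfying (i)--(iv), for which $\phi_1,\dots,\phi_N$ are critical at the center of the Euclidean ball and take equal values at $x$ and $y$. Eigenfunctions that depend only on $\tau$ have the same two properties. By (iv), every eigenfunction whose eigenvalue is at most the $N$-th positive eigenvalue of the full Laplacian is a combination of these two kinds. This proves the theorem for $n=3$.

\textbf{Step 3: Higher dimensions.}
Take the product with a fixed flat $(n-3)$-torus of injectivity radius at least $\rho$. By Bishop--Gromov and Fubini, the volume ratio at radius $\rho$ is still at least $v$. The $N$-th eigenvalue of the product is at most that of $S^3$. So its first $N$ eigenfunctions are sums of products whose $S^3$ factors are among the functions considered in Step 2. \qed

\appendix
\section{Optimality of the time and of the number of eigenfunctions}

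\begin{Theorem}\label{Th:Opt}
There are $c,C,\epsilon_0>0$, depending only on $n$, such that the following holds for $0<\epsilon<\epsilon_0$ and $\rho>0$.
\begin{enumerate}
\item[(a)] There are $M\in\mathcal M(n,\rho)$ and $t\le C\epsilon^2\rho^2$ such that $\F_{N,t}$ is not $\epsilon$-isometric for any $N$.
\item[(b)] Let $M$ be a cubical flat torus of side at least $2\rho$, and let $t\le C\epsilon^2\rho^2$. If $\F_{N,t}$ is $\epsilon$-isometric, then $N\ge c\Vol(M)(t^{-1}\log(1/\epsilon))^{n/2}$.
\end{enumerate}
\end{Theorem}

For (a) we use a cone with angle deficit of order $s$, smoothed on the scale $s$. The computation is a version of the heat kernel comparison of Cheeger and Yau \cite{CY}.

\begin{proof}
\textbf{Step 1: A family of surfaces.}
Let $dr^2+f_0(r)^2d\theta^2$ be a smooth metric on $S^2$ with $f_0=r$ for $r\le1$. Put $F(x)=x-\arctan x$. For small $s>0$, replace $f_0$ by
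\[
f=f_0-\eta(r)s^2F(r/s),
\]
where $\eta$ is a cutoff equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. The curvature lies between $0$ and $4s^{-1}(1+r^2/s^2)^{-2}$ for $r\le\frac12$, and it is uniformly bounded elsewhere.

In Cartesian coordinates these metrics are uniformly Lipschitz and converge uniformly as $s\to0$. Geodesics shorter than a fixed length are therefore almost straight. They are not loops, and the integral of the absolute curvature along them is uniformly bounded. By Lyapunov's inequality, conjugate points at distance $l$ force that integral to be at least $4/l$. By Klingenberg's lemma, the surfaces belong to $\mathcal M(2,\rho_0)$ for a fixed $\rho_0\in(0,1)$.

\textbf{Step 2: The differential at the pole.}
Let $p$ be the pole $r=0$, let $X$ be the unit vector in the direction $\theta=0$, and put $W(q,t)=\partial_XK(p,t;q)$. By the semigroup property,
\[
|d\F_{\infty,t}(X)|^2=32\pi t^2\,\partial_XW(p,2t).
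\]
Let $G=(8\pi t^2)^{-1}e^{-r^2/4t}$, and let $H(r)$ solve $H'=H/f$ with $H\sim r$ at $0$. Then $H\cos\theta$ is harmonic, and $H$ is uniformly comparable to $r$ for $r\le\frac12$. With the cutoff $\chi$ of Lemma \ref{le:Heat}, scaled by $\rho_0$, the function $U=\chi HG\cos\theta$ has the same initial data as $W$. Up to exponentially small cutoff terms,
\[
Q:=(\partial_t-\Delta)U=\frac r{2t}\,D\,U,\qquad D=\frac{2+f'}f-\frac3r=\frac{s^2\,(3F-xF')}{rf},\quad x=\frac rs .
\]
Since $F/x^3=\int_0^1u^2(1+x^2u^2)^{-1}du$ is strictly decreasing, $D>0$. Moreover $D\ge c$ for $1\le x\le2$, and $D\le Cx^3$. In particular $\|Q(\cdot,t)\|_{L^2}\le Cs^{-3}$. Duhamel's formula gives
\[
\partial_XW(p,s^2)=\frac1{8\pi s^4}-\int_0^{s^2}\!\!\int W(q,s^2-\tau)\,Q(q,\tau)\,dq\,d\tau .
\]
By (\ref{eq:Param}), replacing $W$ by $\chi rG\cos\theta$ changes the integral by $O(s^{-2})$. The new integrand is nonnegative apart from the cutoff terms, and the region $s\le r\le2s$, $s^2/3\le\tau\le2s^2/3$ contributes at least $cs^{-3}$. Hence
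\[
|d\F_{\infty,t}(X)|^2\le1-cs\qquad\text{for }t=s^2/2 .
\]
Truncation only decreases the left side. Taking the product with a fixed flat torus multiplies it by $1+O(e^{-c/t})$. Choosing $s$ to be a large multiple of $\epsilon$ and rescaling proves (a).

\textbf{Step 3: Flat tori.}
Take $\rho=1$. The average of $|d\F_{\infty,t}(X)|^2$ over an orthonormal basis is
\[
\frac{4t(8\pi t)^{n/2}}{n\Vol(M)}\sum_\xi|\xi|^2e^{-2t|\xi|^2},
\]
where $\xi$ runs over the frequency lattice. By Poisson summation it equals $1+O(e^{-c/t})\le1+\epsilon$. Let $\Lambda=(16t)^{-1}\log(1/\epsilon)$. The frequencies with $\Lambda<|\xi|^2\le4\Lambda$ contribute at least $ce^{-8\Lambda t}=c\sqrt\epsilon\geq4\epsilon$. If $\lambda_N\le\Lambda$, some unit vector therefore has $|d\F_{N,t}(X)|^2\le1-3\epsilon<(1-\epsilon)^2$. So an $\epsilon$-isometric $\F_{N,t}$ has $\lambda_N>\Lambda$, and counting lattice points gives $N\ge c\Vol(M)\Lambda^{n/2}$.
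\end{proof}

\end{document}
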